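# One Block Code Suffices for Optimal Decompression from a Random Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doty proved that a single oracle machine computes every infinite sequence $S$ from some Martin-Löf random sequence, with lower and upper ratios of query bits to output bits equal to the constructive dimension and strong dimension of $S$. We give a short, direct proof. The random oracle is cut into blocks of predetermined length, and $S$ is cut wherever its information content reaches the next perfect square. One counting inequality, applied twice, then gives both the compression and the randomness. The proof uses neither the Kučera–Gács theorem nor Kolmogorov complexity.

## 1 Introduction

By a theorem of Kučera [Kuč85] and Gács [Gác86], any infinite binary sequence $S$ can be computed from a Martin-Löf random sequence $R$. Doty [Dot06, Dot08] determined how much of $R$ is needed. The number of oracle bits read per output bit can be made to have lower limit $\dim(S)$ and upper limit $\mathrm{Dim}(S)$, the constructive dimension and strong dimension of $S$. One machine serves for all $S$.

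Doty first compresses $S$ into an intermediate sequence, replacing blocks of predetermined length by self-delimiting descriptions. He then applies Gács's theorem to that sequence, bounds the query usage of the composed reduction, and proves a matching lower bound. The simplest proof we know of, presented by Barmpalias and Shen [BS23], follows the same plan and obtains the compression from the Kolmogorov–Levin chain rule.

We instead fix the block lengths of $R$ and let those of $S$ vary. Each string is given a *cost*, which measures its information content, and block $i$ of $R$ names the shortest prefix of $S$ of cost at least $i^2$. Given the preceding prefix, there are few candidates for this one. They can therefore all be named by blocks that do not endanger the randomness of $R$.

No intermediate sequence is formed, and no lengths or thresholds are encoded. The query usage is asymptotically equal to the cost by construction, so no separate lower bound is needed. Apart from the definitions, we use only the existence of an optimal constructive supermartingale.

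## 2 Preliminaries

### 2.1 Notation

Logarithms are binary. *Strings* are elements of $\{0,1\}^*$, and *sequences* are elements of $\mathbf{C}=\{0,1\}^\infty$. We write $\lambda$ for the empty string, $|x|$ for the length of $x$, $x\sqsubseteq y$ if $x$ is a prefix of $y$, and $S\upharpoonright n$ for the first $n$ bits of $S$. We abbreviate "computably enumerable" to c.e.

### 2.2 Reductions and Compression

For an oracle Turing machine (OTM) $M$, we write $S\le_{\mathrm T}R$ *via* $M$ if $M$, with oracle $R$, outputs $S\upharpoonright n$ on each input $n$. Let $\#_S^R(M,n)$ be the number of oracle bits it queries in doing so, and put
$$\rho_M^-(S,R)=\liminf_{n\to\infty}\frac{\#_S^R(M,n)}{n},\qquad \rho_M^+(S,R)=\limsup_{n\to\infty}\frac{\#_S^R(M,n)}{n}.$$
Our machine always reads a prefix of its oracle, so measuring usage by the rightmost query would give the same ratios.

### 2.3 Constructive Dimension

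A *supermartingale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)\le 2d(w)$ for all $w$. It is a *martingale* if equality always holds. It is *constructive* if the relation $q<d(w)$, for rational $q$, is c.e.

There is an *optimal* constructive supermartingale $\mathbf d$: for each constructive supermartingale $d$ there is $\epsilon>0$ with $\mathbf d\ge\epsilon d$ ([ZL70]; see [DH10]). Taking $d=1$ shows that $\mathbf d$ is positive. We scale it so that $\mathbf d(\lambda)\le 1/2$.

A sequence $R$ is *Martin-Löf random*, written $R\in\mathrm{RAND}$, if every constructive martingale is bounded on its prefixes [Sch71]. By optimality, it suffices that $\mathbf d$ be bounded on them.

The *dimension* $\dim(S)$ is the infimum of those $s\ge0$ for which $2^{(s-1)n}\mathbf d(S\upharpoonright n)$ is unbounded [Lut03]. The *strong dimension* $\mathrm{Dim}(S)$ is the infimum of those for which it tends to infinity [AHLM07]. (The versions with martingales, used in [Dot06], define the same numbers [Fen02, Hit03, AHLM07].) On taking logarithms, the definitions read
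$$\dim(S)=\liminf_{n\to\infty}\frac{n-\log\mathbf d(S\upharpoonright n)}{n},\qquad \mathrm{Dim}(S)=\limsup_{n\to\infty}\frac{n-\log\mathbf d(S\upharpoonright n)}{n}.\tag{2.1}$$

Our counting tool is the classical inequality of Ville and Kolmogorov.

*Observation* 2.1. Let $w$ be a string, $m\in\mathbb N$, and $t>0$. Fewer than $2^m\mathbf d(w)/t$ strings $u\in\{0,1\}^m$ have a prefix $v$ with $\mathbf d(wv)>t$.

*Proof.* If $\mathbf d(w)>t$, the bound exceeds $2^m$. Otherwise $v$ must be nonempty. For $m=0$ the count is then zero. For $m>0$, splitting on the first bit and using induction, it is less than $2^{m-1}(\mathbf d(w0)+\mathbf d(w1))/t\le 2^m\mathbf d(w)/t$. $\square$

## 3 Previous Work

The proofs in [Dot06] and [BS23] both invoke the following theorem, whose bound on the query usage is due to Gács.

**Theorem 3.1.** [Kuč85, Gác86] *One OTM computes each sequence from some Martin-Löf random sequence, using $n+o(n)$ oracle bits for $n$ output bits.*

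For the compression, Doty describes a block of $S$ by its position in an enumeration of the blocks on which a universal martingale exceeds a threshold, together with a short program for that threshold. Barmpalias and Shen use a shortest program for each block given the earlier blocks, and sum the lengths by repeated use of the chain rule. In both proofs the matching lower bound is an argument about prefix-free Kolmogorov complexity $\mathrm K$, which is related to dimension as follows.

**Theorem 3.2.** [May02, AHLM07] *For every $S\in\mathbf C$, the lower and upper limits of $\mathrm K(S\upharpoonright n)/n$ are $\dim(S)$ and $\mathrm{Dim}(S)$, respectively.*

Neither theorem is used in our proof of the main result.

Direct codings into random sequences are also known. Barmpalias and Lewis-Pye [BL19] achieve the much sharper usage $\mathrm K(S\upharpoonright n)+\log n$, through a considerably more involved layered Kraft–Chaitin construction. Shen's simplification of it [She23] and an argument of Levin (see [BS23]) treat usage bounds that are partial computable functions of the prefix. The cost used below is only assumed to be approximable from above.

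Our proof combines several earlier ideas.

- Replacing a codeword once it is found to be unsuitable comes from Gács's method (see [BL17, Section 2]). Lemma 4.2 is a simple form of this device, with accounting like that in [BL19, She23].
- Keeping a universal martingale below a slowly rising ceiling is the approach of Merkle and Mihailović [MM04].
- Compressing by counting the extensions of high capital is taken from [Dot06].
- Cutting a source where its probability crosses a threshold is the variable-to-fixed length coding of Tunstall and Khodak (see [DRS10]).

What we add is the choice of cost and cutting points that lets a single assignment of codewords prove the whole theorem.

## 4 Results

We prove Doty's theorem in its original form [Dot06, Theorem 4.3].

**Theorem 4.1.** *There is an OTM $M$ with the following property. For each $S\in\mathbf C$, some $R\in\mathrm{RAND}$ satisfies*

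1. $S\le_{\mathrm T}R$ via $M$,
2. $\rho_M^-(S,R)=\dim(S)$,
3. $\rho_M^+(S,R)=\mathrm{Dim}(S)$.

**Proof idea:** Raising the cost from $(i-1)^2$ to $i^2$ adds about $2i$ bits of information. If block $i$ of $R$ has $2i+O(\log i)$ bits, the candidates for the next prefix of $S$ need only a $1/i^2$ fraction of the possible blocks. Raising the ceiling on $\mathbf d$ from $\frac{i-1}{i}$ to $\frac{i}{i+1}$ makes at least that fraction safe to use.

Define the *cost* of a string $x$ by
$$c(x)=|x|-\log\mathbf d(x)+\sqrt{|x|}.$$
Since $\mathbf d$ at most doubles with each bit and $\mathbf d(\lambda)\le1/2$, the quantity $|x|-\log\mathbf d(x)$ is at least $1$ and never decreases when $x$ is extended. Hence $c$ never decreases under extension, and
$$c(x)\ge 1+\sqrt{|x|}.\tag{4.1}$$
The square root is included so that a bound on the cost gives a bound on the length.

For $i\ge2$ and strings $x,w$, let $\ell_i=2i+\lceil 6\log i\rceil$, and define the *candidates* and the *unsafe blocks* by
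$$\begin{aligned}
A_i(x)&=\{x\}\cup\{\,xub \mid u\in\{0,1\}^*,\ b\in\{0,1\},\ c(xu)<i^2\,\},\\
B_i(w)&=\{\,u\in\{0,1\}^{\ell_i}\mid \mathbf d(wv)>\tfrac{i}{i+1}\text{ for some }v\sqsubseteq u\,\}.
\end{aligned}$$
Both sets are c.e., uniformly in $i,x,w$, because $\mathbf d$ is constructive.

The first lemma gives every candidate a safe codeword, provided there is room. The second shows that there is room.

**Lemma 4.2.** *From $\ell$ and enumerations of c.e. sets $A\subseteq\{0,1\}^*$ and $B\subseteq\{0,1\}^\ell$, one can uniformly obtain a partial computable function $D$ with the following property. If $|A|+|B|\le2^\ell$, then each $a\in A$ equals $D(u)$ for some $u\in\{0,1\}^\ell\setminus B$.*

*Proof.* Enumerate $A$ and $B$ in parallel, and call a word *live* as long as it has not appeared in $B$. Whenever an enumerated $a\in A$ has no live codeword, take the first unused $u\in\{0,1\}^\ell$, if there is one, and make it a codeword of $a$ by permanently setting $D(u)=a$.

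No element ever has two live codewords. So when $a$ needs one, each used word either lies in $B$ or is the live codeword of another element of $A$. That accounts for at most $|B|+|A|-1<2^\ell$ words, so an unused word is available. Only finitely many assignments can occur. Once they have occurred and $A$ and $B$ are fully enumerated, each $a\in A$ has a codeword outside $B$. $\square$

**Lemma 4.3.** *If $i\ge2$, $c(x)\ge(i-1)^2$, and $\mathbf d(w)\le\frac{i-1}{i}$, then $|A_i(x)|+|B_i(w)|\le2^{\ell_i}$.*

*Proof.* Suppose $c(xu)<i^2$. Then $c(xu)-c(x)<2i-1$, so
$$\mathbf d(xu)>2^{|u|-(2i-1)}\,\mathbf d(x).$$
By Observation 2.1, there are fewer than $2^{2i-1}$ such $u$ of each length. By (4.1), all have length less than $i^4$. Their total number $N$ is thus less than $i^42^{2i-1}$, and
$$|A_i(x)|\le 1+2N\le i^42^{2i}\le i^{-2}\,2^{\ell_i}.$$
Observation 2.1 also gives
$$|B_i(w)|\le \frac{i-1}{i}\cdot\frac{i+1}{i}\,2^{\ell_i}=(1-i^{-2})\,2^{\ell_i}.$$
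Adding the two bounds proves the lemma. $\square$

*Proof of Theorem 4.1.* Let $D_{i,x,w}$ be the function given by Lemma 4.2 for $\ell_i$, $A_i(x)$, and $B_i(w)$.

*The machine.* On input $n$, $M$ starts with $x_1=w_1=\lambda$. In round $i=2,3,\ldots$, it reads the next $\ell_i$ oracle bits $u_i$ and computes
$$x_i=D_{i,x_{i-1},w_{i-1}}(u_i),\qquad w_i=w_{i-1}u_i.$$
As soon as $|x_i|\ge n$, it outputs the first $n$ bits of $x_i$ and halts.

*The oracle.* Given $S$, let $s_i$ be the shortest prefix of $S$ with $c(s_i)\ge i^2$. By (4.1), it exists and $s_1=\lambda$. Since every string has finite cost, $|s_i|\to\infty$. For $i\ge 2$ we have $s_i\in A_i(s_{i-1})$: either $s_i=s_{i-1}$, or $s_i=s_{i-1}ub$ for some string $u$ and bit $b$, and then $c(s_{i-1}u)<i^2$ by minimality.

We choose blocks $u_2,u_3,\ldots$ so that $w_i=u_2\cdots u_i$ satisfies $\mathbf d(w_i)\le\frac{i}{i+1}$. This holds for $w_1=\lambda$. Given $w_{i-1}$, Lemmas 4.3 and 4.2 provide
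$$u_i\in\{0,1\}^{\ell_i}\setminus B_i(w_{i-1})\quad\text{with}\quad D_{i,s_{i-1},w_{i-1}}(u_i)=s_i.$$
Then $\mathbf d(w_{i-1}v)\le\frac{i}{i+1}$ for every $v\sqsubseteq u_i$, and the induction continues.

Let $R=u_2u_3\cdots$. Since $\mathbf d<1$ on all its prefixes, $R\in\mathrm{RAND}$. With oracle $R$, the machine computes $x_i=s_i$ in each round, so $S\le_{\mathrm T}R$ via $M$.

*The query usage.* On input $n+1$, the machine halts after the round $i$ for which $|s_{i-1}|\le n<|s_i|$. For this $i$,
$$(i-1)^2\le c(S\upharpoonright n)<i^2,\qquad \#_S^R(M,n+1)=\sum_{j=2}^i\ell_j=i^2+O(i\log i).\tag{4.2}$$
As $n\to\infty$ we have $i\to\infty$, and therefore
$$\frac{\#_S^R(M,n+1)}{n+1}=(1+o(1))\,\frac{c(S\upharpoonright n)}{n}.$$
By (2.1) and $\sqrt n=o(n)$, the right side has lower limit $\dim(S)$ and upper limit $\mathrm{Dim}(S)$. $\square$

Doty's characterization of dimension follows by adding his observation that no reduction does better. We include the argument for completeness.

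**Corollary 4.4.** [Dot06] *Over all $M$ and $R$ with $S\le_{\mathrm T}R$ via $M$, the minimum of $\rho_M^-(S,R)$ is $\dim(S)$, and the minimum of $\rho_M^+(S,R)$ is $\mathrm{Dim}(S)$.*

*Proof.* Theorem 4.1 attains both values. Conversely, for any such $M$ and $R$, the string $S\upharpoonright n$ can be recovered from $n$ and the $q=\#_S^R(M,n)$ oracle answers, listed in the order received. If $q\le n$, this gives $\mathrm K(S\upharpoonright n)\le q+O(\log n)$. If $q>n$, the same bound is trivial. Divide by $n$ and apply Theorem 3.2. $\square$

## 5 Conclusion

Cutting a sequence by cost rather than by length lets one block code supply both optimal compression and randomness. Beyond what a block-coding proof of Theorem 3.1 already requires, the compression needs only the cost function and the count of $A_i(x)$.

Theorem 3.1 is itself a consequence. Since $\mathbf d$ is bounded below by a positive constant, $c(S\upharpoonright n)\le n+\sqrt n+O(1)$. By (4.2), the query usage is at most $n+O(\sqrt n\log n)$, with a constant independent of $S$. This is the order of redundancy obtained by Gács, and it shows that the reduction is a weak truth-table reduction, as Doty's is. The argument does not reach the logarithmic redundancy of [BL19].
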